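# The physical strain G-equation in the plane: a complete homogenization criterion and the sharp threshold for the cellular flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time propagation rate of the strain G-equation with the physical cutoff for every $C^2$ incompressible periodic planar flow. An effective burning velocity always exists outside an explicit set $\mathcal T$, which consists of finitely many arcs of unstable manifolds per period cell. On $\mathcal T$ the solution stays bounded. Hence homogenization always holds in $L^q_{\rm loc}$, and it holds locally uniformly if and only if $\mathcal T=\emptyset$. For the cellular flow of amplitude $A$ and any Markstein length $d>0$, uniform homogenization fails exactly when $A^2\ge 4+d^{-2}$. We also find the sharp growth law of the burning velocity, which is linear in $A$ for fixed $d$.

## 1. Introduction

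Let $V$ be a $C^2$ divergence-free vector field, periodic with respect to a lattice $\Lambda$, with mean $\bar V$ and flow $\Phi_t$. Let $d>0$ and $S=\frac12(DV+DV^{\mathsf T})$. The physical strain G-equation is

$$G_t+H(x,DG)=0,\tag{1}$$

where

$$H(x,q)=B(x,q)+V(x)\cdot q,\qquad B(x,q)=\Big(|q|+d\,\frac{q\cdot S(x)q}{|q|}\Big)_+,\qquad B(x,0)=0.$$

In general $H$ is neither convex nor coercive. Write $p\cdot x+u^p(x,t)$ for the viscosity solution with initial datum $p\cdot x$. A *uniform effective burning velocity* exists in direction $p$ if $-u^p(\cdot,t)/t$ converges uniformly to a constant. The main example is the cellular flow

$$V_A(x)=A(-\sin x_1\cos x_2,\ \cos x_1\sin x_2),\qquad A>0.$$

### Previous results

For $d=0$, homogenization was proved by Xin and Yu [11] and by Cardaliaguet, Nolen and Souganidis [6]. In that case the burning velocity for $V_A$ grows like $A/\log A$; see [12].

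Xin and Yu [13] studied $V_A$ for the equation without the cutoff $(\cdot)_+$. They proved homogenization for $Ad<1$, where the cutoff is inactive. For small $d$ they proved nonhomogenization in a window slightly above $Ad=1$, and complete quenching for large $A$. Gao [9] treated the uncut equation in planar shear flows.

Xin, Yu and Ronney [14, §5.2, Question 11] asked whether (1) always has an effective burning velocity. The best result I know of is Caprio's negative answer [4]. He proved that for $V_A$, if

$$0<d<\tfrac{20}{399},\qquad \sqrt{1+4d^2}<Ad\le 1+\tfrac d{10},\tag{2}$$

then $u^p$ is bounded below on a segment through $(\pi,0)$, while $\liminf_{t\to\infty}-u^p((\pi/2,0),t)/t\ge cA/\log A$ for $|p|=1$. He asked for which flows and parameters homogenization holds, whether its failure is stable under perturbation, and whether a spatially averaged burning velocity exists [4, Q1, Q2, Q4]. We answer these three questions in the plane.

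### The trapped set

The dimension is two, except in Theorem 3. Where $V\neq0$, put $\sigma=V\cdot SV/|V|^2$. Define

$$Z=\{z: V(z)=0,\ \det DV(z)\le -d^{-2}\},$$
$$\Sigma=\{x: V(x)\ne0,\ d\,\sigma(\Phi_{-t}x)\ge1\text{ for all }t\ge0\}.$$

Thus $Z$ consists of the saddles with eigenvalues $\pm\lambda$, $\lambda\ge1/d$. By Lemma 5 below, $Z\cup\Sigma$ is a disjoint union of compact arcs $\Gamma_z$, $z\in Z$. Each $\Gamma_z$ contains $z$, lies in its unstable manifold, and may reduce to $\{z\}$.

Call $x\in\Sigma$ a *tip* if

$$B(x,n)\le V(x)\cdot n\quad\text{for every } n \text{ with } V(x)\cdot n\ge0.\tag{3}$$

Taking $n=V/|V|$ shows that $|V|\ge2$ at a tip, and the tips form a closed set. If $\Gamma_z$ has tips on both sides of $z$, let $\mathcal T_z$ be the subarc between its two outermost tips. Otherwise let $\mathcal T_z=\emptyset$. Set

$$\mathcal T=\bigcup_{z\in Z}\mathcal T_z,\qquad K_r=\{x:\operatorname{dist}(x,\mathcal T)\ge r\},$$

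with $K_r=\mathbb R^2$ if $\mathcal T=\emptyset$.

### New results

**Theorem 1 (all planar flows).** *There is a Lipschitz, positively 1-homogeneous function $\bar H:\mathbb R^2\to\mathbb R$ with the following properties. The constants depend only on $V$, $d$ and, where indicated, $r>0$.*

(a) *For $|p|=1$ and $t\ge0$,*
$$u^p(\cdot,t)\ge-\bar H(p)t-C\ \text{ on }\mathbb R^2,\qquad u^p(\cdot,t)\le-\bar H(p)t+C_r\ \text{ on }K_r .$$

(b) *If $\mathcal T\neq\emptyset$ and $|p|=1$, then $|u^p|\le C$ on $\mathcal T\times[0,\infty)$, and $|\operatorname{osc}u^p(\cdot,t)-\bar H(p)t|\le C$.*

(c) *$\bar H(p)>0$ whenever $p\ne0$ and $p\cdot\bar V\ge0$.*

(d) *Let $g$ be uniformly continuous. Let $G^\varepsilon$ and $\bar G$ solve $G^\varepsilon_t+H(x/\varepsilon,DG^\varepsilon)=0$ and $\bar G_t+\bar H(D\bar G)=0$ with datum $g$. For all $r,R>0$,*
$$\sup\{|G^\varepsilon-\bar G|(x,t):\ |x|+t\le R,\ x/\varepsilon\in K_r\}\to0\quad\text{as }\varepsilon\to0.$$
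*In particular, $G^\varepsilon\to\bar G$ in $L^q_{\rm loc}$ for every $q<\infty$.*

*Consequently, a uniform effective burning velocity exists in every direction if and only if $\mathcal T=\emptyset$.*

For example, uniform homogenization holds for every $d$ if $V$ has no saddle or if $\|V\|_\infty<2$. By (a) and dominated convergence, the spatial average of $-u^p(\cdot,t)/t$ always tends to $\bar H(p)$.

**Theorem 2 (cellular flow).** *Let $V=V_A$, with $A,d>0$ arbitrary. Put $A_*=\sqrt{4+d^{-2}}$ and $\delta=d+1/A$.*

(a) *If $A<A_*$, then $\mathcal T=\emptyset$, and $|u^p+\bar H(p)t|\le C|p|$ everywhere.*

(b) *If $A\ge A_*$, then $\mathcal T$ is the union of the closed segments of half-length $\arccos(1/(Ad))$ centred at the points of $\pi\mathbb Z^2$ and lying in the unstable directions. The limit of $-u^p(x,t)/t$ is $0$ for $x\in\mathcal T$ and $\bar H(p)$ for every other $x$. No direction $p\neq0$ has a uniform effective burning velocity.*

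(c) *There is a universal constant $C_0$ such that, for all $A$, $d$ and $p$,*
$$\frac{\pi A(|p_1|+|p_2|)}{2\log(1+1/\delta)+C_0}\ \le\ \bar H(p)\ \le\ \frac{\pi A(|p_1|+|p_2|)}{2\log(1+1/\delta)} .$$

(d) *If $A>A_*$, then $\mathcal T\ne\emptyset$ for every $2\pi$-periodic divergence-free $C^2$ field sufficiently $C^1$-close to $V_A$.*

Theorem 2 replaces the window (2) by the necessary and sufficient condition $Ad\ge\sqrt{1+4d^2}$. It gives the rate at every point, and in the window (2) it gives the sharp constant in front of $A/\log A$. For fixed $d$, the burning velocity grows linearly as $A\to\infty$, in contrast with the quenching of the uncut equation.

The trapping mechanism also works in a genuinely three-dimensional flow.

**Theorem 3 (ABC flow).** *Let*
$$V=A(\sin x_3+\cos x_2,\ \sin x_1+\cos x_3,\ \sin x_2+\cos x_1).$$
*For each $\mu_0>1/\sqrt2$ there is $d_0>0$ such that, if $d\le d_0$ and $Ad\ge\mu_0$, no direction $p\ne0$ has a uniform effective burning velocity.*

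I do not prove an analogue of Theorem 1 in dimension three or higher. The constants in Theorem 1 come from compactness and are not explicit.

**Method and credit.** We classify the closed sets that can remain unburned forever (§3). We then show that a burned curve, however thin, ignites an open set (§4). Finally, we fill in the trapped arcs to restore subadditivity (§5).

The trapped segment for $V_A$ is Caprio's [4], following the stagnation phenomenon in [13]. Volume preservation is used to exclude barriers in [4, 6, 11]. Related two-dimensional and trapping arguments for other interface laws appear in [3, 5].

## 2. Preliminaries

The Hamiltonian is positively 1-homogeneous in $q$. For some constants $c_0$ and $C$,

$$|H(x,q)-H(x,q')|\le c_0|q-q'|,\qquad |H(x,q)-H(y,q)|\le C|x-y||q|.$$

Differential inequalities are meant in the viscosity sense. Subsolutions are locally bounded and upper semicontinuous. We use the following standard facts [1, 2, 7], valid in every dimension.

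**(F1) Comparison.** If a subsolution of (1) lies below a supersolution on $\{|x-x_0|\le R\}$ at time $0$, it does so on the cone $\{|x-x_0|<R-c_0t\}$. Each uniformly continuous datum has a unique continuous solution.

**(F2) Stability.** Finite maxima and upper half-relaxed limits of subsolutions are subsolutions. If $H(x,Dv)\le c$ with $c\geq 0$, and $\theta$ is smooth with $0<\theta'\le L$, then $H(x,D\theta(v))\le Lc$.

**(F3) Transport.** Since $B\ge0$, a subsolution $G$ of (1) satisfies $G_t+V\cdot DG\le0$. So $t\mapsto G(\Phi_tx,t)$ is nonincreasing. In particular, $H(x,Dv)\le c$ implies $v(\Phi_tx)\le v(x)+ct$ for $t\ge0$.

**(F4) Maximum principle.** Since $H(x,0)=0$, a solution attains its extrema over a compact space-time tube on the base or the lateral boundary.

**(F5) Time slices.** If the datum $g$ is 1-Lipschitz, then $|G-g|\le c_0t$ by comparison, and $G$ is $c_0$-Lipschitz in $t$. Hence $H(x,DG(\cdot,t))\le c_0$ for each fixed $t$.

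A vector $n\neq0$ is an *exterior normal* to a closed set $U$ at $x\in U$ if $n=D\varphi(x)$ for a $C^1$ function $\varphi$ whose restriction to $U$ has a local maximum at $x$. We call $U$ a *refuge* if

$$B(x,n)\le V(x)\cdot n\quad\text{for every } x\in U \text{ and every exterior normal } n \text{ at } x.\tag{4}$$

Since $B$ is even in $q$, this says exactly that $H(x,D\mathbf 1_U)\le0$. It differs in sign from the barrier condition $H(x,n)\le0$ of [4].

**Lemma 4.** *The following hold in every dimension.*

(i) *A refuge $U$ satisfies $\Phi_{-t}U\subset U$ for $t\ge0$.*

(ii) *If $H(x,Dw)\le0$, then every set $\{w\ge\alpha\}$ is a refuge.*

(iii) *If $U$ is a compact refuge and $G$ solves (1) with datum $g$, then $\min_Ug\le G\le\max_Ug$ on $U\times[0,\infty)$.*

*Proof.* (i) Apply (F3) to $\mathbf 1_U$.

(ii) The subsolutions $\frac12+\frac1\pi\arctan(j^2(w-\alpha)+j)$ have upper half-relaxed limit $\mathbf 1_{\{w\ge\alpha\}}$ as $j\to\infty$.

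(iii) The upper bound follows from (i) and $G(x,t)\le g(\Phi_{-t}x)$. For large $N$, the function equal to $\min_Ug$ on $U$ and to $-N$ elsewhere is a stationary subsolution. It lies below $g$ on any prescribed ball if $N$ is large enough. Now (F1) gives the lower bound. ∎

## 3. Classification of planar refuges

Since $\operatorname{tr}S=0$, at a point where $V\ne0$ we have

$$\frac{d}{dt}\log|V(\Phi_tx)|=\sigma(\Phi_tx),\qquad H(x,n)=B(x,n)=(1-d\sigma(x))_+|n|\ \text{ for } n\perp V(x).\tag{5}$$

A *flow box* at such a point $y$ is the local chart $(a,b)\mapsto\Phi_a(y+b\nu)$, where $\nu\perp V(y)$ is a unit vector. In this chart $V\cdot Db=0$.

**Lemma 5.** *The set $\Gamma=Z\cup\Sigma$ is a periodic, locally finite union of pairwise disjoint compact $C^1$ arcs $\Gamma_z$, $z\in Z$, possibly degenerate. Each $\Gamma_z$ is a subarc of the unstable manifold of $z$ and contains $z$. In particular, $\Gamma$ is closed, and its complement is connected and dense.*

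*Proof.* The set $Z$ is closed and consists of nondegenerate zeros, so it is finite modulo $\Lambda$.

Let $x\in\Sigma$ and $y(t)=V(\Phi_{-t}x)$. By (5), $0<|y(t)|\le e^{-t/d}|V(x)|$. So the backward orbit of $x$ has length at most $d\|V\|_\infty$ and converges to a zero $z$ of $V$.

We have $y'=-M(t)y$ with $M(t)\to DV(z)$. Suppose all eigenvalues of $DV(z)$ had real part less than some $\alpha<1/d$. In an adapted Euclidean norm we would then have $(\log\|y\|)'\ge-\alpha$ for large $t$, contradicting the decay of $y$. As $DV(z)$ is trace-free, it follows that $z\in Z$. Thus $x$ lies on one of the two unstable separatrices of $z$.

On each separatrix, $\Sigma$ is backward invariant and closed in the time parameter. It is not the whole separatrix, because $|V|$ would then be unbounded by (5). So it is empty or a closed backward half-orbit.

This gives the arcs $\Gamma_z$. They are disjoint, since a backward orbit has only one limit. They are locally finite, since their lengths are uniformly bounded. A locally finite family of disjoint compact arcs does not separate the plane. ∎

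**Proposition 6.** *Each $\mathcal T_z$ is a refuge. Conversely, let $U\ne\mathbb R^2$ be a refuge such that $\Phi_t(U)\setminus U$ has measure zero for all $t\ge0$. Then $U\subset\mathcal T$. In particular, every periodic refuge other than $\mathbb R^2$ lies in $\mathcal T$.*

*Proof.* At a relative interior point of $\mathcal T_z$, exterior normals are perpendicular to the arc. Both sides of (4) then vanish, by (5) and, at $z$, by continuity. At an endpoint, exterior normals satisfy $V\cdot n\ge0$, so (3) applies. Hence $\mathcal T_z$ is a refuge.

If $U$ is a periodic refuge, then $\Phi_t(U)\supset U$, and the two sets have the same area on the torus. So the last assertion follows from the converse, which we now prove.

*Step 1: $\partial U$ is backward invariant.* For $t\geq0$, the set $\Phi_t(\operatorname{int}U)\setminus U$ is open and null, hence empty. So $\operatorname{int}U$ is forward invariant. Combine this with Lemma 4(i).

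*Step 2: if $x\in\partial U$ and $V(x)\ne0$, then $x\in\Sigma$.* Fix $t>0$ and take a flow box at $y=\Phi_{-t}x$. For small $\ell$, Step 1 shows that $[-3\ell,3\ell]\times\{0\}\subset\partial U$.

Choose points $(a_k,b_k)\notin U$ converging to $(-2\ell,0)$. Then $b_k\ne0$ for large $k$. After passing to a subsequence and possibly replacing $\nu$ by $-\nu$, we have $b_k>0$. The complement of $U$ is forward invariant, so $[-\ell,\ell]\times\{b_k\}$ misses $U$.

Maximize
$$\varphi_k=b-2b_ka^2/\ell^2$$
over $U\cap([-\ell,\ell]\times[-b_k,b_k])$. This function vanishes at $(0,0)\in U$. It is negative on the bottom and lateral sides of the rectangle, and the top side misses $U$. The maximum is therefore attained at an interior point, where $D\varphi_k=Db+O(b_k/\ell)$ is an exterior normal.

Letting $k\to\infty$ in (4) gives a point $y_\ell\in[-\ell,\ell]\times\{0\}$ with $B(y_\ell,Db)\le V\cdot Db=0$. By (5), $d\sigma(y_\ell)\ge1$. Letting $\ell\to0$ gives $d\sigma(\Phi_{-t}x)\ge1$. By continuity this also holds at $t=0$.

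*Step 3: if $V(x)=0$ and $U$ has an exterior normal $n=D\varphi(x)$ at $x$, then $x\in Z$.* For $t\ge0$, the map $\Phi_{-t}$ fixes $x$ and sends $U$ into $U$. So $\varphi\circ\Phi_{-t}$ also has a local maximum on $U$ at $x$, and
$$n(t)=e^{-tDV(x)^{\mathsf T}}n$$
is an exterior normal. By (4), $B(x,n(t))=0$. Therefore
$$(\log|n(t)|)'=-\frac{n(t)\cdot S(x)n(t)}{|n(t)|^2}\ge\frac1d .$$
So $-DV(x)$ has an eigenvalue with real part at least $1/d$. Since it is trace-free, $x\in Z$.

*Step 4: $U\subset\Gamma$.* Points with an exterior normal are dense in $\partial U$, as one sees by projecting nearby points of the complement onto $U$. Since $\Gamma$ is closed, Steps 2 and 3 give $\partial U\subset\Gamma$. The connected set $\mathbb R^2\setminus\Gamma$ is therefore contained in $U$ or disjoint from it. It is dense and $U\ne\mathbb R^2$, so it is disjoint from $U$.

*Step 5: $U\subset\mathcal T$.* If $U\cap\Gamma_z$ is nonempty, backward invariance makes it a subarc containing $z$.

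Suppose $z$ were an endpoint of this subarc, or its only point. Then one of the two unit unstable eigenvectors $e$ would be an exterior normal at $z$. But $B(z,e)=1+d\lambda>0=V(z)\cdot e$, contradicting (4).

So the two endpoints lie on opposite sides of $z$. At each of them, every $n$ with $V\cdot n>0$ is an exterior normal. By (4) and continuity, both endpoints are tips. Hence $U\cap\Gamma_z\subset\mathcal T_z$. ∎

## 4. Ignition and an oscillation estimate

**Lemma 7 (a curve ignites an open set).** *Let $C^1$ coordinates $(a,b)$ identify a compact set $Q$ with $[-\ell,\ell]\times[-4h,4h]$. Put $\rho=b+4ha^2/\ell^2$ and assume*
$$H(x,D\rho)\ge\kappa>0\quad\text{on }Q.\tag{6}$$
*Suppose $H(x,Dv)\le1$, and $v\le m$ on a path $\gamma\subset Q\cap\{|b|\le h\}$ joining the sides $a=\pm\ell$. Then*
$$v\le m+12h/\kappa\quad\text{on the nonempty open set }O=Q\cap\{b>h,\ \rho<2h\}.$$

*Proof.* Let $\Omega_0$ be the component of $Q\setminus\gamma$ containing $\{b>h\}$. A left-to-right crossing separates the top of a rectangle from its bottom, so $b\ge-h$ on $\Omega_0$. Thus $\Omega=\Omega_0\cap\{\rho<3h\}$ does not meet $\partial Q$. It is open, it contains $O$, and $\partial\Omega\subset\gamma\cup\{\rho=3h\}$.

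For $-h\le s<3h$, put
$$f(s)=\frac{8h}{\kappa}\log\frac{4h}{3h-s}.$$
Then $f\ge0$, $f'\ge2/\kappa$, and $f(s)\to\infty$ as $s\uparrow3h$. So $v-f(\rho)$ attains its maximum over $\overline\Omega\cap\{\rho<3h\}$.

The maximum is not attained in $\Omega$, because $H(x,Df(\rho))\ge2$ there. It is therefore attained on $\gamma$, and $v\le m+f(\rho)$ on $\Omega$. Finally, $f(2h)=8h\kappa^{-1}\log4<12h/\kappa$. ∎

Note that $D\rho=Db+O(h/\ell)$. So if $H(x,Db)>0$ on the segment $[-\ell,\ell]\times\{0\}$, then (6) holds for all sufficiently small $h$.

**Proposition 8.** *For $r,s>0$ there is $C_{r,s}$ with the following property. Let $v$ be continuous and periodic with $H(x,Dv)\le1$, and let $\gamma$ be a path whose endpoints are at distance at least $s$. Then*
$$\sup_{K_r}v\le\max_\gamma v+C_{r,s}.$$

*Proof.* Otherwise there are such $v_k$ and $\gamma_k$ with $v_k\le0$ on $\gamma_k$ and $M_k=\max_{K_r}v_k\to\infty$.

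Translate by periods, stop the paths, and pass to a subsequence. We may then assume that $\gamma_k$ runs from $x_k$ to the circle $|x-x_k|=s$ within the closed disc, that $x_k\to x_*$, and that $\gamma_k$ converges in Hausdorff distance. The limit $\gamma_*$ is a compact connected set containing $x_*$ and at least one other point.

*Claim: along a subsequence, $v_k\le C$ on a fixed nonempty open set $O$.*

*Case 1: $V(\xi)\ne0$ for some $\xi\in\gamma_*$.* Since $V$ is bounded, (5) gives $T>0$ with $d\sigma(\Phi_T\xi)<1$. In a flow box at $\Phi_T\xi$ we then have $H(x,Db)>0$ near the origin. Choose $\ell<T$ and $h$ so that (6) holds.

Take $\xi_k\in\gamma_k$ with $\xi_k\to\xi$. For large $k$, the orbit $\{\Phi_t\xi_k:0\le t\le2T\}$ crosses the box within $\{|b|\le h\}$. By (F3), $v_k\le2T$ on this orbit. Lemma 7 proves the claim.

*Case 2: $V=0$ on $\gamma_*$ and $DV(x_*)=0$.* Then $H(x,q)\ge|q|/2$ on a disc centred at $x_*$. The functions $v_k$ are 2-Lipschitz on this disc, and $v_k(x_k)\le0$. The claim follows.

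*Case 3: $V=0$ on $\gamma_*$ and $DV(x_*)\ne0$.* The zero $x_*$ is not isolated, so $DV(x_*)e=0$ for some unit vector $e$. Choose a component $V_i$ with $DV_i(x_*)\ne0$. This gradient is perpendicular to $e$, so
$$a=e\cdot(x-x_*),\qquad b=V_i(x)$$
are coordinates near $x_*$. Since $e\cdot S(x_*)e=0$ and $S$ is trace-free, $H(x_*,Db)=|Db|>0$.

Choose $\ell$, and then $h$, small enough that the box $\{|a|\le3\ell,\ |b|\le4h\}$ lies within distance $s/2$ of $x_*$, and that (6) holds in its two sub-boxes of half-length $\ell$ centred at $a=\pm2\ell$.

Since $V$ vanishes on $\gamma_*$, we have $|V_i|\le h$ on all of $\gamma_k$ for large $k$. So $\gamma_k$, which starts near $x_*$, first leaves the large box through $a=\pm3\ell$. It therefore crosses one of the two sub-boxes within $\{|b|\le h\}$. Lemma 7 proves the claim.

Now let $w$ be the upper half-relaxed limit of $\arctan(v_k/M_k)$. By (F2), $w$ is periodic and $H(x,Dw)\le0$. The claim gives $w\le0$ on $O$. On the other hand, $w\ge\pi/4$ at some point of $K_r$.

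Thus $\{w\ge\pi/4\}$ is a periodic refuge that is not $\mathbb R^2$ and is not contained in $\mathcal T$. This contradicts Proposition 6. ∎

## 5. Proof of Theorem 1

For each nonempty $\mathcal T_z$, let $D_z$ be its open $r$-neighbourhood. It suffices to consider $r$ so small that the closures $\overline{D_z}$ are disjoint. Then $K_r=\mathbb R^2\setminus\bigcup D_z$ contains every $\partial D_z$. Constants in this section may depend on $r$; for statements not involving $r$, fix one such value.

### 5.1. Bounded oscillation away from $\mathcal T$

Let $|p|=1$, $u=u^p$, $G=p\cdot x+u$ and $m(t)=\min u(\cdot,t)$.

*No set $\{G(\cdot,t)<\alpha\}$ has a bounded component.* Suppose $\Omega$ were one, and consider the tube
$$\{(\Phi_{s-t}x,s):x\in\overline\Omega,\ 0\le s\le t\}.$$
By (F3), $G\ge\alpha$ on its lateral boundary. The linear function $G(\cdot,0)$ attains its minimum over the base on the boundary of the base, so $G\ge\alpha$ on the base too. By (F4), $G(\cdot,t)\ge\alpha$ on $\Omega$, a contradiction.

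Let $x_0$ minimize $u(\cdot,t)$, and take $\alpha=G(x_0,t)+1$. We obtain a path from $x_0$ to the circle $|x-x_0|=1$, within the closed unit disc, on which $u(\cdot,t)\le m(t)+2$. By (F5), $H(x,Du(\cdot,t))\le2c_0$. Proposition 8, applied to $u(\cdot,t)/(2c_0)$, gives

$$m(t)\le u(x,t)\le m(t)+C\qquad(x\in K_r,\ t\ge0).\tag{7}$$

### 5.2. Filling in the trapped arcs

**Lemma 9.** *Let $G$ solve (1) with a 1-Lipschitz datum $g$, and put $M_z(t)=\max_{\partial D_z}G(\cdot,t)$. There is a continuous subsolution $\tilde G\le G$ of (1) such that $\tilde G=G$ on $K_r$ and*
$$\min\{G(x,t),M_z(t)\}\le\tilde G(x,t)\le M_z(t)+C\qquad(x\in D_z).\tag{8}$$
*If $g=p\cdot x$, then $\tilde G-p\cdot x$ is periodic. If $\mathcal T\neq\emptyset$, then also $G\le g+C$. The constant $C$ does not depend on $g$.*

*Proof.* If $\mathcal T=\emptyset$, take $\tilde G=G$. Otherwise fix one nonempty arc $\mathcal T_{z_0}$.

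For $x_0\in K_r$ and $s\ge0$, define
$$v(x)=\sup_{k\in\Lambda}\Big[G(x+k,s)-g(x_0)-2\sqrt{1+|x+k-x_0|^2}\Big].$$
Since $G(\cdot,s)\le g+c_0s$, this is locally a finite maximum. So $v$ is continuous and periodic, and $H(x,Dv)\le3c_0$ by (F5) and (F2).

By Lemma 4(iii), $G\le g+\operatorname{diam}\mathcal T_{z_0}$ on every lattice translate of $\mathcal T_{z_0}$. Hence $v\le\operatorname{diam}\mathcal T_{z_0}$ on $\mathcal T_{z_0}$. Proposition 8, with this arc as the path, gives $v(x_0)\le C$.

Thus $G\le g+C$ on $K_r\times[0,\infty)$. By (F4), the same bound, with a larger $C$, holds in each $D_z$. Comparison now gives

$$G(x,t+s)\le G(x,t)+C\qquad\text{for all }x\text{ and all }s,t\ge0.\tag{9}$$

Put $c_z(t)=1+\sup_{s\ge0}M_z(t+s)$. This function is Lipschitz and nonincreasing. By (9), $M_z+1\le c_z\le M_z+C$. Define
$$\tilde G=\min\{G,c_z(t)\}\ \text{ in }D_z,\qquad \tilde G=G\ \text{ on }K_r .$$
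Then $\tilde G=G$ near $\partial D_z\times[0,\infty)$. Both (8) and the periodicity statement are immediate.

It remains to check that $\min\{G,c(t)\}$ is a subsolution whenever $c$ is continuous and nonincreasing. First let $c$ be smooth, and let $\theta$ be smooth with $0<\theta'\le1$. The change of unknown $F=c+\theta(G-c)$ is smooth and increasing in $G$, so the following computation is valid in the viscosity sense:
$$F_t+H(x,DF)=(1-\theta')c'+\theta'\,(G_t+H(x,DG))\le0.$$
Take $\theta(y)=-j^{-1}\log(1+e^{-jy})$, which tends uniformly to $\min\{y,0\}$. Mollify $c$, and pass to the limit. ∎

### 5.3. Parts (a) and (b)

Return to $g=p\cdot x$ with $|p|=1$, and put $\tilde u=\tilde G-p\cdot x$. By (7) and (8),

$$|\tilde u(x,t)-m(t)|\le C\qquad\text{for all }x,t.\tag{10}$$

Comparison from time $t$ gives
$$u(x,t+s)\ge u(x,s)+m(t),\qquad \tilde u(x,t+s)\le u(x,s)+m(t)+C.$$
Evaluate the second inequality at a point of $K_r$ and use (7). We obtain
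$$m(t)+m(s)\le m(t+s)\le m(t)+m(s)+C.$$
By Fekete's lemma, $\bar H(p):=-\lim_{t\to\infty}m(t)/t$ exists, and

$$-\bar H(p)t-C\le m(t)\le-\bar H(p)t.\tag{11}$$

Together with (7), this proves (a).

Extend $\bar H$ by homogeneity, consistently with $u^{\lambda p}=\lambda u^p$ for $\lambda\ge0$. Comparison gives $|u^p-u^{p'}|\le c_0|p-p'|t$, so $\bar H$ is Lipschitz.

If $\mathcal T\ne\emptyset$, Lemma 4(iii) gives $|u|\le C$ on $\mathcal T$, and Lemma 9 gives $u\le C$ everywhere. Thus $|\max u(\cdot,t)|\le C$. With (11), this proves (b).

### 5.4. Part (c)

Define
$$w(x)=\limsup_{y\to x,\ t\to\infty}\big(\tilde G(y,t)+\bar H(p)t\big).$$
Apply (F2) to the time translates of $\tilde G+\bar H(p)t$. By (10) and (11),

$$H(x,Dw)\le\bar H(p),\qquad w-p\cdot x\ \text{ is bounded and periodic}.\tag{12}$$

Since $\Phi_t$ preserves area, the periodic function $\Phi_tx-x$ has mean $t\bar V$. Averaging the inequality $u(x,t)\le p\cdot(\Phi_{-t}x-x)$ gives $\bar H(p)\ge p\cdot\bar V$. So (c) can fail only if $\bar H(p)=p\cdot\bar V=0$.

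In that case, for $t\ge0$, the periodic function $w\circ\Phi_t-w$ is nonpositive by (F3). Its mean is $t\,p\cdot\bar V=0$, so it vanishes almost everywhere.

The refuge $U=\{w\ge0\}$ therefore satisfies the measure hypothesis of Proposition 6. But by (12), $U$ contains one half-plane and misses another. This contradicts Proposition 6.

### 5.5. Part (d)

We use half-relaxed limits, with planar solutions in place of the correctors in Evans's perturbed test function method [8]. By uniform approximation and homogeneity, assume that $g$ is 1-Lipschitz.

Apply Lemma 9 to the datum $g(\varepsilon\,\cdot)/\varepsilon$ and rescale. This gives subsolutions $\tilde G^\varepsilon$ that equal $G^\varepsilon$ on $\varepsilon K_r$ and satisfy $|\tilde G^\varepsilon-g|\le c_0t+C\varepsilon$.

Let $G^+$ be the upper half-relaxed limit of $\tilde G^\varepsilon$, and let $G^-$ be the lower half-relaxed limit of $G^\varepsilon$. Both equal $g$ at $t=0$. By the upper bound in (8), each value of $G^+$ is attained along a sequence $(x_\varepsilon,t_\varepsilon)$ with $x_\varepsilon/\varepsilon\in K_r$.

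Suppose $G^+-\phi$ has a local maximum at $(x_0,t_0)$, with $t_0>0$ and $\phi\in C^1$. Put $p=D\phi(x_0,t_0)$ and $\tau=\phi_t(x_0,t_0)$, and fix $\eta>0$. For small $s>0$, and then for all small $\varepsilon$,
$$\tilde G^\varepsilon(x,t_0-s)\le G^+(x_0,t_0)+p\cdot(x-x_0)-\tau s+\eta s\qquad(|x-x_0|\le2c_0s).$$
By (F1), in a fixed neighbourhood of $(x_0,t_0)$,
$$\tilde G^\varepsilon(x,t)\le G^+(x_0,t_0)+p\cdot(x-x_0)-\tau s+\eta s+\varepsilon u^p\Big(\frac x\varepsilon,\frac{t-t_0+s}\varepsilon\Big).$$
Pass to the limit along a sequence as above, using the upper bound in (a). This gives $\tau+\bar H(p)\le\eta$. So $G^+$ is a subsolution of the effective equation.

The same argument with reversed inequalities, applied to $G^\varepsilon$, shows that $G^-$ is a supersolution. It uses the lower bound in (a), which holds at every point.

Comparison gives $G^+\le\bar G\le G^-$, which yields the asserted convergence on $\varepsilon K_r$. The functions $G^\varepsilon$ are locally uniformly bounded, and the density of $\mathbb R^2\setminus K_r$ tends to zero with $r$. Convergence in $L^q_{\rm loc}$ follows.

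Finally, if $\mathcal T=\emptyset$, (a) gives a uniform effective burning velocity in every direction. If $\mathcal T\ne\emptyset$, (b) and (c) exclude one for every $p\neq0$ with $p\cdot\bar V\ge0$. ∎

## 6. Proof of Theorem 2

### 6.1. The threshold: parts (a), (b) and (d)

Put $\mu=Ad$. For $V_A$ we have $\bar V=0$ and $S=A\cos x_1\cos x_2\operatorname{diag}(-1,1)$. The saddles are the points $z\in\pi\mathbb Z^2$, with eigenvalues $\pm A$. So $Z=\emptyset$ if $\mu<1$.

Assume $\mu\ge1$, and let $e$ be the unstable coordinate direction at $z$. At $z\pm se$, for $0<s<\pi$, we have $V=\pm A\sin s\,e$ and $\sigma=A\cos s$. Hence
$$\Gamma_z=\{z+se:|s|\le s_\mu\},\qquad s_\mu=\arccos(1/\mu).$$

For $0<s\le s_\mu$, write $c=|n\cdot e|$ for a unit vector $n$. The tip condition at $z\pm se$ becomes

$$1+\mu\cos s\,(2c^2-1)-Ac\sin s\le0\qquad\text{for all }c\in[0,1].\tag{13}$$

The left side is convex in $c$ and is nonpositive at $c=0$. So (13) is equivalent to
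$$1+\mu\cos s\le A\sin s.$$
On $[0,s_\mu]$, the left side of this inequality decreases and the right side increases. Tips therefore exist if and only if the endpoints of $\Gamma_z$ are tips, that is,
$$2\le A\sin s_\mu=\sqrt{A^2-d^{-2}}.$$
This is the condition $A\ge A_*$, and then $\mathcal T_z=\Gamma_z$. Parts (a) and (b) follow from Theorem 1.

If $A>A_*$, choose $s\in(0,s_\mu)$ with $1+\mu\cos s<A\sin s$. Then $d\,e\cdot Se>1$ on the segment $[z-se,z+se]$. At its endpoints, (13) is strict for all $c\in[0,1]$.

A hyperbolic saddle, and compact pieces of its unstable manifold with their tangents, depend continuously on the vector field in the $C^1$ topology [10]. So these strict inequalities persist under small perturbations. The perturbed saddle lies in $Z$ and has a tip on each side. This proves (d).

### 6.2. The upper bound in (c)

Put
$$I=\int_0^\pi\frac{dy}{\delta+\sin y}\ge2\int_0^1\frac{dy}{\delta+y}=2\log(1+1/\delta),\qquad \chi(s)=\frac\pi I\int_0^s\frac{dy}{\delta+|\sin y|}.$$
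Then $\chi(s)-s$ is periodic. Since $B(x,q)\le(1+Ad)|q|=A\delta|q|$, we have
$$H(x,q)\le A\sum_{i=1}^2(\delta+|\sin x_i|)|q_i|.$$
Therefore
$$p_1\chi(x_1)+p_2\chi(x_2)-\frac{\pi A(|p_1|+|p_2|)}{I}\,t$$
is a classical subsolution of (1). Comparison gives $\bar H(p)\le\pi A(|p_1|+|p_2|)/I$.

### 6.3. The lower bound in (c)

All constants in this subsection are universal. Let $|p|=1$. By Theorem 1(c), $\bar H(p)>0$. With $w$ as in (12), the function $v=w/\bar H(p)$ satisfies $H(x,Dv)\le1$.

The stream function $\psi=\sin x_1\sin x_2$ is constant along the flow. The edges of the square grid with vertices $\pi\mathbb Z^2$ are orbits, which we orient by the flow. At the end of a horizontal edge, both vertical edges are outgoing, and vice versa.

Reflections in grid lines and quarter turns about cell centres preserve the equation. They act transitively on pairs consisting of an edge and an adjacent cell.

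Let $\beta=c_1\min\{\delta,1\}$, with $c_1>0$ small. Each edge $E$ has two *marked points*, one in each adjacent cell. They are the points near $E$ with $|\psi|=\beta$ whose projection onto $E$ is at distance $\pi/4$ from the terminal vertex. Let $F(E)$ be the larger of the two values of $v$ at these points.

*Crossing an edge.* By symmetry, consider the edge from $(\pi,0)$ to $(0,0)$ and the side $\psi>0$. Near this edge, use Lemma 7 with
$$a=x_1-\pi/4,\qquad b=\beta-\psi,\qquad \ell=\pi/12,\qquad h=4\beta/3.$$
On $Q$ we have $\pi/6\le x_1\le\pi/3$ and $x_2=O(\beta)$. Hence
$$D\rho=-\sin x_1\,e_2+O(\beta),\qquad V\cdot D\rho=8haV_1/\ell^2=O(A\beta).$$
For small $c_1$, it follows that $|D\rho|\ge1/3$ and $D\rho\cdot SD\rho\ge A|D\rho|^2/3$. So $B(x,D\rho)\ge A\delta/9$. After decreasing $c_1$, condition (6) holds with $\kappa=A\delta/10$.

The marked point on the opposite side has $(a,b)=(0,3h/2)$, which lies in $O$. Thus, if $v\le m$ on the streamline arc $Q\cap\{\psi=\beta\}$, then $v\le m+C/A$ at both marked points.

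*Turning a corner.* Let $E'$ be either edge leaving the terminal vertex of $E$. The edges $E$ and $E'$ share a cell. Start at the marked point of $E$ in that cell and follow the flow.

By symmetry, the orbit reaches the marked point of $E'$ after a quarter of its period. Along the orbit, $\dot x_1^2=A^2(\sin^2x_1-\beta^2)$. So this time is
$$\frac1A\int_\beta^1\frac{dy}{\sqrt{(y^2-\beta^2)(1-y^2)}}\le\frac{\log(1/\beta)+C}{A}.$$
After a further time at most $C/A$, the orbit has crossed the box associated with $E'$. By (F3) and the crossing estimate,

$$F(E')\le F(E)+\frac{\log(1+1/\delta)+C}{A}.\tag{14}$$

Choose $k\in\{\pm1\}^2$ with $p\cdot k=|p_1|+|p_2|$, and an edge $E$ oriented along $k_1e_1$. Four turns, alternately into the directions $k_2e_2$ and $k_1e_1$, lead to $E+2\pi k$. By (12) and (14),
$$\frac{2\pi(|p_1|+|p_2|)}{\bar H(p)}=F(E+2\pi k)-F(E)\le\frac{4\log(1+1/\delta)+4C}{A}.$$
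This is the lower bound, with $C_0=2C$. ∎

## 7. Proof of Theorem 3

Write $V=AW$. The field $W$ vanishes at $z=\frac{3\pi}4(1,1,1)$. The matrix $DW(z)$ has zero diagonal, and all its other entries equal $-1/\sqrt2$. It is symmetric, with eigenvalues $-\sqrt2$, $1/\sqrt2$, $1/\sqrt2$.

Let $\Delta$ be the intersection of the local unstable manifold of $z$ with a small closed ball centred at $z$. This is a smooth closed disc. Let $\nu$ be its unit normal, and let $e$ be the outward unit conormal along its boundary circle. For a sufficiently small ball, depending only on $\mu_0$,
$$W\cdot\nu=0\ \text{ and }\ \mu_0\,\nu\cdot DW\nu<-1\ \text{ on }\Delta,\qquad W\cdot e\ge c>0\ \text{ on the boundary circle}.$$

Assume $Ad\ge\mu_0$. We check that $\Delta$ is a refuge when $d$ is small.

At relative interior points, the unit exterior normals are $\pm\nu$, and both sides of (4) vanish. On the boundary circle they have the form $n=\alpha\nu+\beta e$ with $\beta\ge0$. By compactness there is $\beta_0>0$ such that $\mu_0\,n\cdot DWn\le-1$ whenever $\beta\le\beta_0$. For such $n$ we have $B(x,n)=0\le V\cdot n$. For $\beta\ge\beta_0$,
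$$B(x,n)\le Ad\,(\mu_0^{-1}+\|DW\|_\infty)\le Ac\beta_0\le V\cdot n,$$
provided $d\le d_0:=c\beta_0/(\mu_0^{-1}+\|DW\|_\infty)$.

So $\Delta$ is a compact refuge. By Lemma 4(iii), $u^p$ is bounded on $\Delta\times[0,\infty)$.

Xin, Yu and Zlatoš [15, Theorem 1.1 and Remark 1] proved the following. There is $t_0>0$ such that, for each $k\in\{\pm e_1,\pm e_2,\pm e_3\}$, some orbit $X$ of $W$ satisfies $X(t+t_0)=X(t)+2\pi k$ for all $t$.

Choose $k$ with $p\cdot k>0$. By (F3),
$$u^p(X(0),t)\le p\cdot\big(X(-At)-X(0)\big)\le C-\frac{2\pi A\,p\cdot k}{t_0}\,t .$$
Hence $-u^p/t$ cannot converge to a constant. ∎

## References

1. M. Bardi and I. Capuzzo-Dolcetta, *Optimal Control and Viscosity Solutions of Hamilton–Jacobi–Bellman Equations*, Birkhäuser, 1997.
2. G. Barles, *Solutions de viscosité des équations de Hamilton–Jacobi*, Springer, 1994.
3. L. A. Caffarelli and R. Monneau, Counter-example in three dimension and homogenization of geometric motions in two dimension, *Arch. Ration. Mech. Anal.* 212 (2014), 503–574.
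4. M. Caprio, The physical cutoff does not restore homogenization: phase-dependent burning in the strain G-equation, arXiv:2608.15337 (2026).
5. P. Cardaliaguet, P.-L. Lions and P. E. Souganidis, A discussion about the homogenization of moving interfaces, *J. Math. Pures Appl.* 91 (2009), 339–363.
6. P. Cardaliaguet, J. Nolen and P. E. Souganidis, Homogenization and enhancement for the G-equation, *Arch. Ration. Mech. Anal.* 199 (2011), 527–561.
7. M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.
8. L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, *Proc. Roy. Soc. Edinburgh Sect. A* 111 (1989), 359–375.
9. H. Gao, Strain induced slowdown of front propagation in random shear flow via analysis of G-equations, *Proc. Amer. Math. Soc.* 144 (2016), 3063–3076.
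10. J. Palis and W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.
11. J. Xin and Y. Yu, Periodic homogenization of the inviscid G-equation for incompressible flows, *Commun. Math. Sci.* 8 (2010), 1067–1078.
12. J. Xin and Y. Yu, Sharp asymptotic growth laws of turbulent flame speeds in cellular flows by inviscid Hamilton–Jacobi models, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 30 (2013), 1049–1068.
13. J. Xin and Y. Yu, Front quenching in the G-equation model induced by straining of cellular flow, *Arch. Ration. Mech. Anal.* 214 (2014), 1–34.
14. J. Xin, Y. Yu and P. Ronney, Lagrangian, game theoretic and PDE methods for averaging G-equations in turbulent combustion: existence and beyond, *Bull. Amer. Math. Soc.* 61 (2024), 470–514.
15. J. Xin, Y. Yu and A. Zlatoš, Periodic orbits of the ABC flow with $A=B=C=1$, *SIAM J. Math. Anal.* 48 (2016), 4087–4093; arXiv:1601.02724.
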